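\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Spectrum and local geometry]{The spectrum determines the local geometry of a locally homogeneous three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the Plancherel formula for the universal cover of $\SL_2(\R)$, we prove that closed locally homogeneous three-manifolds with the same Laplace spectrum are locally isometric. This answers a question of Lin, Schmidt and Sutton. The first five heat invariants suffice. We prove the same result for the Dirac operator, where we use the spectral asymmetry carried by the extreme weight vectors of the discrete series.
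\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian three-manifold which is locally homogeneous, and let $\Delta$ be its Laplace operator. The spectrum of $\Delta$ need not determine $M$ up to isometry, even when $M$ is hyperbolic \cite{V}. In higher dimensions the spectrum of a locally homogeneous manifold need not even determine its local geometry \cite{Go,Sc}, whereas for a surface the first two heat invariants do so. Lin, Schmidt and Sutton \cite{LSS1,LSS2} asked what happens in dimension three. In this article we show that any two isospectral closed locally homogeneous three-manifolds are locally isometric (Theorem \ref{main}). We also show this for the Dirac operator (Theorem \ref{maindirac}).

The best earlier results known to us rest on the first four heat invariants. By \cite{LSS1}, the local geometry of $M$ is determined if $M$ is covered by a symmetric space, by the Heisenberg group, by the universal cover of the Euclidean motion group, or by a nearly round three-sphere. It is also determined within the class of Sol-manifolds. By \cite{LSS2}, a counterexample involving a manifold with finite fundamental group would consist of two such manifolds, with groups of different orders. The general case, and notably that of the universal cover $G$ of $\SL_2(\R)$, was left open. The homogeneous metrics on $S^3$ are distinguished from one another by the Laplace spectrum \cite{La,LSS2} and by the Dirac spectrum \cite{KS}.

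We take our method from Brodzki, Niblo, Plymen and Wright \cite{BNPW}, who computed the spectrum of a Dirac operator on $G$ one representation at a time. In the weight basis that operator splits into $2\times2$ blocks and one exceptional branch, which runs along the discrete series and joins the principal series at the limit-of-discrete-series. We apply this decomposition to the rotationally symmetric metrics on $G$ and integrate the local spectra against the Plancherel measure. The discrete series supplies exactly the residues of the density of the principal series, and the two combine to give a closed formula for the heat kernel on the diagonal.

The heat invariants of a left-invariant metric are symmetric polynomials in three structure constants, so this formula determines them up to multiples of the discriminant. A short computation on the Euclidean motion group removes the ambiguity in all the degrees we need. As in \cite{LSS1,LSS2}, four invariants leave at most two candidates for the local geometry. The new point is that the fifth always separates them: if it did not, one candidate would have non-real structure constants.

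Related computations have a long history. Universal formulas for the fifth heat invariant are given in \cite{ABO,Av}, and the expansion on $\mathrm{SU}(2)$ is that of the partition function of the asymmetric top \cite{SK}. Subelliptic heat kernels on $G$ are computed in \cite{Bo}. Block decompositions of the Dirac operator were used for Berger spheres by Hitchin \cite{Hi} and for quotients of $\mathrm{PSL}_2(\R)$ by Seade and Steer \cite{SS}. We derive directly the formulas that we use.

\section{Representation theory and the Plancherel measure}

We fix a basis $Y_0,Y_1,Y_2$ of the Lie algebra of $G$ such that, in any unitary representation $\pi$, the operators $H_j=-i\,d\pi(Y_j)$ and $H_\pm=H_1\pm iH_2$ satisfy
\[
[H_0,H_\pm]=\pm H_\pm,\qquad [H_+,H_-]=-2H_0 .
\]
Write $\N=\{0,1,2,\dots\}$. The following theorem is due to Puk\'anszky \cite{P}; see also \cite[\S\S2--3]{BNPW}.

\begin{thm}\label{plancherel}
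The Plancherel measure $d\pi$ of $G$ is carried by the following representations, where $C>0$ depends only on the Haar measure.
\begin{itemize}
\item The principal series, with parameters $\sigma>0$, $0\le\tau<1$, weights $m\in\tau+\Z$ and measure $C\sigma\,\mathrm{Re}\tanh\pi(\sigma+i\tau)\,d\sigma\,d\tau$.
\item The two discrete series, with parameter $\ell>1/2$, weights $m\in\pm(\ell+\N)$ and measure $C(\ell-1/2)\,d\ell$ on each. Here we put $\sigma=i(\ell-1/2)$.
\end{itemize}
Each has an orthonormal basis $(f_m)$ indexed by its weights, with
\[
H_0f_m=mf_m,\qquad H_+f_m=\bigl(\sigma^2+(m+\tfrac12)^2\bigr)^{1/2}f_{m+1},\qquad H_-=H_+^*.
\]
\end{thm}

Let $T$ be the Laplace or Dirac operator of a left-invariant metric, and let $F\geq0$ be a Gaussian or another bounded Borel function. The Plancherel identity, applied to the convolution kernel of $F^{1/2}(T)$, gives
\begin{equation}\label{trace}
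\tr F(T)(e,e)=\int\Tr F(\pi(T))\,d\pi .
\end{equation}
We shall evaluate such integrals in terms of the probability measure
\[
d\fm(u)=\tfrac\pi2\sech^2(\pi u)\,du
\]
on $\R$. Its moments are given by the classical formula $\int(v-\frac12+iu)^j\,d\fm(u)=B_j(v)$ for the Bernoulli polynomials. In particular the moments of orders $2,4,6,8$ are $\frac1{12},\frac7{240},\frac{31}{1344},\frac{127}{3840}$.

\begin{lem}\label{glue}
Let $h,t>0$ and $v\in\R$, and put $\eps=1/(2h)$ and $A=1+4h^2$. Then
\[
\int\sum_m e^{-t(\sigma^2+(1+\eps^2)(m-v)^2)}\,d\pi
=Ch\sqrt\pi\,t^{-3/2}\int_\R e^{-At(u-iv)^2}\,d\fm(u).
\]
\end{lem}

\begin{proof}
Collect the representations in which a given weight $m$ occurs. The left side becomes $C\int_\R e^{-t(1+\eps^2)(m-v)^2}S_m\,dm$, where
\[
S_m=\int_0^\infty\sigma\,\mathrm{Re}\tanh\pi(\sigma+im)\,e^{-t\sigma^2}d\sigma
+\sum_{\substack{\ell\in|m|-\N\\ \ell>1/2}}(\ell-\tfrac12)e^{t(\ell-1/2)^2}.
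\]
Suppose that $m>0$ and $m\notin\frac12+\Z$. The first term is the integral over $\R$ of $\frac12\sigma\tanh\pi(\sigma+im)e^{-t\sigma^2}$. The poles of this function between $\R$ and $\R-im$ are the points $-i(\ell-\frac12)$, for the values of $\ell$ in the sum, and $2\pi i$ times the residue is the corresponding summand. Moving the contour and integrating by parts, we obtain
\[
S_m=\frac12\int_\R(u-im)\tanh(\pi u)e^{-t(u-im)^2}du
=\frac1{2t}\int_\R e^{-t(u-im)^2}d\fm(u).
\]
Both ends are even in $m$, so this holds for almost every $m$. Now put $m=v+k$. The double integral converges absolutely, and
\[
\int_\R e^{-t(1+\eps^2)k^2-t(u-iv-ik)^2}dk=2h\sqrt{\pi/t}\;e^{-At(u-iv)^2}.\qedhere
\]
\end{proof}

\section{The heat invariants}\label{heat}

For $\mu\in\R^3$ let $G_\mu$ be the simply connected Lie group with an oriented orthonormal left-invariant frame $X_1,X_2,X_3$ satisfying
\[
[X_1,X_2]=(\mu_1+\mu_2)X_3
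\]
and the cyclic permutations of this relation. By Milnor \cite{Mi}, these are all the simply connected unimodular three-dimensional groups with left-invariant metrics. On left-invariant fields $\nabla_{X_j}Y=\mu_jX_j\times Y$, and the principal Ricci curvatures are $2\mu_2\mu_3$, $2\mu_3\mu_1$, $2\mu_1\mu_2$. Permuting the $\mu_j$ preserves the oriented isometry class, and replacing $\mu$ by $-\mu$ reverses the orientation.

The universal cover $\widetilde M$ of a closed locally homogeneous three-manifold is homogeneous \cite{Si}, and its isometry group has dimension $3$, $4$ or $6$. In the first case $\widetilde M$ is a Lie group containing a lattice, hence is unimodular. In the second it is one of the spaces $\mathbb E(\kappa,\tau)$, see \cite{Da}, and in the third it has constant curvature. Thus $\widetilde M$ is one of the following:
\begin{itemize}
\item a group $G_\mu$;
\item a product of $\R$ with a surface of constant curvature $\kappa\ne0$;
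\item a hyperbolic space.
\end{itemize}

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\mu$, and put
\[
s=e_2,\qquad w=e_1e_3,\qquad x=e_1^2,\qquad y=e_3^2,\qquad Q=s^2-4w .
\]
Then $xy=w^2$. The numbers $s,w,x,y$ determine $\mu$ up to order and a common sign, so they determine $G_\mu$ up to isometry. Since $\mu$ is real, its discriminant satisfies
\begin{equation}\label{disc}
\delta:=\prod_{i<j}(\mu_i-\mu_j)^2=xQ-4s^3+18sw-27y\ \ge\ 0 .
\end{equation}
Note that $2s$ and $4w$ are the first two elementary symmetric functions of the principal Ricci curvatures. We use this to define $s$, $w$ and $Q$ for every $M$. We have $|\Ric|^2=4s^2-8w$, so $M$ is flat if $s=w=0$.

The heat trace has an expansion
\[
\Tr e^{-t\Delta}\sim(4\pi t)^{-3/2}\vol(M)\sum_{j\ge0}b_jt^j,\qquad b_0=1,
\]
where $b_j$ is a universal polynomial of weight $2j$ in the curvature and its covariant derivatives \cite{Gi}. The same coefficients occur in the expansion of the heat kernel of $\widetilde M$ on the diagonal. On $G_\mu$ the components of $\nabla^kR$ are homogeneous polynomials of degree $k+2$ in $\mu$. Hence $b_j$ is a homogeneous symmetric polynomial of degree $2j$ in $\mu$. We compute it on two families.

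First let $\mu=(h,h,n)$, and put $\kappa=2h(h+n)$ and $A=4h^2-\kappa$. When $h>0$ and $\kappa=-1$ we can take $G_\mu=G$, with $X_1=Y_1$, $X_2=Y_2$ and $X_3=\eps Y_0$, where $\eps=1/(2h)$. Then
\[
\pi(\Delta)f_m=(H_1^2+H_2^2+\eps^2H_0^2)f_m=\bigl(\tfrac14+\sigma^2+(1+\eps^2)m^2\bigr)f_m .
\]
Apply (\ref{trace}) and Lemma \ref{glue} with $v=0$. The condition $b_0=1$ gives
\begin{equation}\label{const}
C=1/(8\pi^2h)
\end{equation}
for the Riemannian measure, and we find that
\[
\sum b_jt^j\sim e^{\kappa t/4}\int_\R e^{-Atu^2}d\fm(u).
\]
The coefficients of $t^j$ on both sides are homogeneous polynomials of degree $2j$ in $(h,n)$. They agree on an open cone, hence everywhere. At $\mu=(1,1,1+z)$ we have $\kappa=4+2z$ and $A=-2z$, and therefore
\begin{equation}\label{familyA}
\sum b_jt^j=e^t\Bigl(1+\tfrac23zt+\tfrac4{15}z^2t^2+\tfrac{32}{315}z^3t^3+\tfrac{16}{315}z^4t^4+\cdots\Bigr).
\end{equation}

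For the second family, let $\omega>0$ and $\eta\in\R$. On $\R^3$, with coordinates $\xi_1,\xi_2,\xi_3$, take the frame
\begin{equation}\label{frame}
\begin{gathered}
X_1=e^{\eta}(\cos\omega\xi_3\;\partial_1+\sin\omega\xi_3\;\partial_2),\\
X_2=e^{-\eta}(-\sin\omega\xi_3\;\partial_1+\cos\omega\xi_3\;\partial_2),\qquad X_3=\partial_3 .
\end{gathered}
\end{equation}
This is $G_\mu$ for $\mu=(a,-a,c)$, where $a=\omega\sinh2\eta$ and $c=\omega\cosh2\eta$. Here $c^2=a^2+\omega^2$ and
\begin{equation}\label{valuesB}
e_1=c,\quad s=-a^2,\quad e_3=-a^2c,\quad Q=a^4+4a^2c^2,\quad \delta=4a^2\omega^4 .
\end{equation}
Take the Fourier transform in $(\xi_1,\xi_2)$, with frequency $r(\cos\phi,\sin\phi)$, and put $\theta=\omega\xi_3-\phi$. Then $\Delta$ becomes
\[
-\partial_3^2+r^2(\cosh2\eta+\sinh2\eta\cos2\theta).
\]
Let $(B_u)_{0\le u\le1}$ be the Brownian bridge with covariance $2t(\min(u,u')-uu')$, and put
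\[
Z=\int_0^1e^{2i\omega B_u}du,\qquad W=1-|Z|^2 .
\]
In the Feynman--Kac formula, the mean of the potential along the bridge is a quadratic form in the frequency, with determinant $\cosh^22\eta-|Z|^2\sinh^22\eta$. Integrating over the frequency, we see that the heat kernel on the diagonal is
\begin{equation}\label{FK}
(4\pi t)^{-3/2}\;\Ex\bigl(1+a^2\omega^{-2}W\bigr)^{-1/2}.
\end{equation}
We have $W\ge0$ and $\Ex W^k=O(t^k)$, and $\Ex W^k$ depends only on $\zeta=4\omega^2t$. So we may expand (\ref{FK}) by the binomial theorem, and its $k$th term gives the coefficient of $a^{2k}$ in each $b_j$, regarded as a polynomial in $a^2$ and $\omega^2$.

To compute $\Ex|Z|^{2k}$, choose $2k$ independent uniform points on $\R/\Z$. Let $N$ be a step function which jumps by $+1$ at $k$ of them and by $-1$ at the others. The Gaussian formula shows that $\Ex|Z|^{2k}$ is the average of $e^{-\zeta\operatorname{Var}N}$, where $\operatorname{Var}N=\int N^2-(\int N)^2$. For $k=1$ this gives
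\[
\Ex W=1-\int_0^1e^{-\zeta u(1-u)}du=\frac\zeta6-\frac{\zeta^2}{60}+\frac{\zeta^3}{840}-\frac{\zeta^4}{15120}+\cdots .
\]
For $k=2$ the points cut the circle into four arcs. The lengths of two opposite arcs have sum $L$ and difference $LU$, where $L$ has density $6L(1-L)$ on $[0,1]$ and $U$ is independent of $L$ and uniform on $[-1,1]$. With probability $1/3$ the jumps alternate in sign, and $\operatorname{Var}N=L(1-L)$. Otherwise $N$ takes the values $0,1,0,-1$ up to a constant, and $\operatorname{Var}N=L-L^2U^2$. Since $\Ex L^j=6/((j+2)(j+3))$, we have
\[
\Ex L^4(1-L)^4=\tfrac1{462},\qquad
\Ex(L-L^2U^2)^4=\tfrac17-\tfrac17+\tfrac1{10}-\tfrac4{105}+\tfrac1{165}=\tfrac{157}{2310}.
\]
The coefficient of $\zeta^4$ in $\Ex W^2=1-2\Ex|Z|^2+\Ex|Z|^4$ is thus
\[
\tfrac1{24}\bigl(-\tfrac2{630}+\tfrac13\cdot\tfrac1{462}+\tfrac23\cdot\tfrac{157}{2310}\bigr)=\tfrac1{560}.
\]
The first two binomial coefficients are $-\frac12$ and $\frac38$, so on the second family
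\begin{equation}\label{familyB}
630\,b_3=-24a^2\omega^4+O(a^4),\qquad 7560\,b_4=64a^2\omega^6+1296a^4\omega^4+O(a^6).
\end{equation}

These two computations are enough to give the following formulas.

\begin{thm}\label{formulas}
On $G_\mu$ we have
\begin{align*}
3\,b_1&=s, & 630\,b_3&=23s^3-72sw-6I,\\
30\,b_2&=3s^2-4w, & 7560\,b_4&=131s^4-744s^2w+768w^2+8J,
\end{align*}
where
\[
I=xQ+5y,\qquad J=2x^2Q-9sxQ+4sxw-69sy .
\]
The formulas for $b_1$ and $b_2$ hold on every locally homogeneous three-manifold.
\end{thm}

\begin{proof}
At $\mu=(1,1,1+z)$ we have $e_1=3+z$, $s=3+2z$, $e_3=1+z$ and $Q=-3-4z$. Listing the coefficients of $1,z,z^2,\dots$, we get
\begin{align*}
s^3&=(27,54,36,8), & s^4&=(81,216,216,96,16),\\
sw&=(9,18,11,2), & s^2w&=(27,72,69,28,4),\\
xQ&=-(27,54,27,4), & w^2&=(9,24,22,8,1),\\
y&=(1,2,1), & J&=(360,960,894,360,62).
\end{align*}
The right sides of the formulas for $b_1,\dots,b_4$ are therefore
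\[
(3,2),\quad(15,20,8),\quad(105,210,168,64),\quad(315,840,1008,768,384),
\]
in agreement with (\ref{familyA}).

Thus in each formula the difference of the two sides is a symmetric polynomial vanishing on $\mu_1=\mu_2$. It is divisible by the Vandermonde product, and the quotient, being antisymmetric, is divisible by it again. The difference is therefore a multiple of $\delta$, which has degree $6$. It is zero for $b_1$ and $b_2$, has the form $\alpha\delta$ for $b_3$, and has the form $(\alpha'x+\alpha''s)\delta$ for $b_4$.

On the second family the last two expressions are $4\alpha a^2\omega^4$ and $4\alpha'a^2\omega^6+4(\alpha'-\alpha'')a^4\omega^4$. By (\ref{valuesB}) we have there
\[
I=4a^2\omega^4+O(a^4),\quad J=8a^2\omega^6+66a^4\omega^4+O(a^6),\quad w^2=a^4\omega^4+O(a^6).
\]
Comparison with (\ref{familyB}) gives $\alpha=\alpha'=\alpha''=0$.

Finally, in dimension three and with constant scalar curvature, $b_1$ is a universal multiple of $s$ and $b_2$ is a universal linear combination of $s^2$ and $w$. The groups $G_\mu$ determine the coefficients.
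\end{proof}

\section{Recovering the geometry}

We first observe that $s$ and $w$ suffice to recognise hyperbolic space. There $s<0$ and $w=s^2/3$, so $Q<0$. A product has $s=\kappa\neq0$ and $Q=0$. A group $G_\mu$ with $s<0$ and $w=s^2/3$ would have $\delta=xQ+2s^3-27y<0$, contrary to (\ref{disc}). Moreover, two hyperbolic spaces, or two products, with the same $s$ are isometric.

\begin{thm}\label{main}
Let $M$ and $M'$ be closed connected locally homogeneous Riemannian three-manifolds with the same $b_1,b_2,b_3,b_4$. Then their universal covers are isometric. In particular this holds if $M$ and $M'$ have the same Laplace spectrum.
\end{thm}

\begin{proof}
By Theorem \ref{formulas} the two manifolds have the same $s$, $w$ and $Q$. We may assume that neither is flat or hyperbolic, and that $\widetilde M=G_\mu$.

Suppose that $\widetilde{M'}$ is a product. The heat expansion $1+\kappa t/3+\kappa^2t^2/15+4\kappa^3t^3/315+\cdots$ of a surface of constant curvature gives $630b_3=8s^3$. On $G_\mu$, since $w=s^2/4$, we have $630b_3=5s^3-30y$. Hence $y=-s^3/10$, which forces $s<0$. But then $\delta=16s^3/5<0$, a contradiction.

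So $\widetilde{M'}=G_{\mu'}$, and $\mu,\mu'$ have the same $I$ and $J$. If $x=x'$ then $y=y'$ and we are done. Suppose that $x>x'\geq0$. From
\[
x(I-xQ)=5w^2=x'(I-x'Q)
\]
we get $I=Q(x+x')$, and hence
\[
5y=Qx',\qquad 5y'=Qx .
\]
Thus $Q\ge0$. If $Q=0$ then $y=0$, so $w=s=0$ and $M$ is flat. Therefore $Q>0$. Put $p=xQ$ and $p'=x'Q$, so that $p>p'\ge0$.

Divide the equation $J-J'=0$ by $x-x'$, using $y-y'=-Q(x-x')/5$. We obtain $2(p+p')+\frac{24}5sQ+4sw=0$. Consequently
\[
p+p'=-\tfrac15\,s\,(12s^2-38w),\qquad pp'=5w^2Q .
\]
Since $w<s^2/4$ we have $12s^2-38w>0$, and so $s<0$. Rescale both metrics so that $s=-1$. Then
\begin{align*}
25(p-p')^2&=(12-38w)^2-500w^2(1-4w)\\
&=16(w+1)(125w^2-66w+9).
\end{align*}
The quadratic factor has discriminant $-144$ and is positive, so $w>-1$. On the other hand $y'=p/5$ and $p'<(p+p')/2<p$. The discriminant of $\mu'$ therefore satisfies
\[
\delta'=p'-\tfrac{27}5p+4-18w<-\tfrac{11}5(p+p')+4-18w=-\tfrac{32}{25}(w+1)<0 .
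\]
This contradicts (\ref{disc}).
\end{proof}

The spectrum also determines the volume, so we have the following consequence.

\begin{cor}
Isospectral closed locally homogeneous three-manifolds have the same Thurston geometry, and their fundamental groups have the same order. A left-invariant metric on $S^3$ is determined up to isometry by its spectrum among all closed locally homogeneous three-manifolds.
\end{cor}

\begin{rem}
The invariant $b_4$ cannot be omitted. Let $\mu$ and $\mu'$ be the roots of $T^3-\frac{\sqrt5}3T^2-T$ and $T^3-T-\frac13$, all of which are real. Both have $s=-1$, $w=0$ and $I=5/9$, and hence the same $b_1,b_2,b_3$. The Ricci tensor is degenerate for $\mu$ and non-degenerate for $\mu'$.
\end{rem}

\section{The Dirac operator}

Now let $M$ be oriented and carry a spin structure. Let $D$ be its Dirac operator, acting on complex spinors of rank two, with the convention that the Clifford product of an oriented orthonormal frame is $-1$. There are expansions
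\begin{align*}
\Tr e^{-tD^2}&\sim2(4\pi t)^{-3/2}\vol(M)\sum\beta_jt^j,\\
\Tr De^{-tD^2}&\sim2(4\pi t)^{-3/2}\vol(M)\sum\gamma_jt^j,
\end{align*}
with $\beta_0=1$. The coefficients $\beta_j$ and $\gamma_j$ are local invariants of the oriented metric, of weights $2j$ and $2j+1$, and the expansions may be differentiated along smooth families of metrics \cite{Gi}. The $\gamma_j$ change sign with the orientation. As in \S\ref{heat}, on $G_\mu$ the coefficients are homogeneous symmetric polynomials in $\mu$. In the left-invariant frame, with $P_j=-iX_j$, the formula for the connection gives
\[
D=\begin{pmatrix}P_3&P_1-iP_2\\P_1+iP_2&-P_3\end{pmatrix}-\frac{e_1}2 .
\]

We begin with the family $\mu=(h,h,n)$, where $h>0$ and $\kappa=-1$. Here $e_1=h-\eps$, so the operator $D'=D+h/2$ has Fourier transform
\[
\pi(D')=\begin{pmatrix}\eps(H_0+\frac12)&H_-\\H_+&-\eps(H_0-\frac12)\end{pmatrix}.
\]
As in \cite{BNPW}, the plane spanned by $(f_{m-1/2},0)$ and $(0,f_{m+1/2})$ is invariant. On it $\pi(D')$ has the matrix
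\[
\begin{pmatrix}\eps m&\sqrt{\sigma^2+m^2}\\ \sqrt{\sigma^2+m^2}&-\eps m\end{pmatrix},
\]
whose eigenvalues are opposite. These planes exhaust each principal series representation. In the two discrete series the vectors $(0,f_\ell)$ and $(f_{-\ell},0)$ remain, and both have eigenvalue $-\eps(\ell-\frac12)$.

Define a measure $\nu$ on $\R$ by $\int F\,d\nu=\tr F(D')(e,e)$. By (\ref{trace}) and (\ref{const}), the exceptional branch contributes $\pi^{-2}h|E|\,dE$ on $E<0$. All other contributions are even, so the odd part of $\nu$ is exactly $-hE\,dE/(2\pi^2)$.

The operator $\pi(D')^2$ acts on $(f_m,0)$ and $(0,f_m)$ by $\sigma^2+(1+\eps^2)(m\pm\frac12)^2$. Lemma \ref{glue}, with $v=\mp\frac12$, therefore gives
\[
\int e^{-tE^2}d\nu\sim2(4\pi t)^{-3/2}\sum g_jt^j,\qquad g_j=\frac{A^jB_{2j}(0)}{j!},
\]
and this expansion may be differentiated in $t$. In particular $g_1=A/6$, $g_2=-A^2/60$ and $g_3=A^3/252$.

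To return to $D$ we integrate $e^{-t(E-v)^2}$ against $\nu$. For the even part of $\nu$, replace this function by $e^{-tv^2}e^{-tE^2}\cosh(2tvE)$ and expand the last factor. The remainder after $k$ terms contributes $O(t^{k-3/2})$. The effect is to multiply $g_jt^j$ by the series
\[
e^{-tv^2}\,{}_1F_1(\tfrac32-j;\tfrac12;tv^2)={}_1F_1(j-1;\tfrac12;-tv^2),
\]
where we have used Kummer's identity. The odd part of $\nu$ is integrated directly. Dividing by $2(4\pi t)^{-3/2}$, we obtain
\begin{multline*}
1+(g_1+2v^2-2hv)t+g_2t^2+(g_3-2g_2v^2)t^3\\
+(g_4-4g_3v^2+\tfrac43g_2v^4)t^4+\cdots .
\end{multline*}
The same remainder estimate allows differentiation in $v$. At $v=h/2$ this series is $\sum\beta_jt^j$, and its $v$-derivative is $2t\sum\gamma_jt^j$. We extend the resulting polynomial identities to all $(h,n)$ as before. At $\mu=(1,1,1+z)$ they read
\begin{equation}\label{diracA}
\begin{gathered}
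6\beta_1=-3-2z,\qquad15\beta_2=-z^2,\qquad630\beta_3=21z^2-20z^3,\\
15\gamma_2=z^2,\qquad630\gamma_3=-14z^2+40z^3 .
\end{gathered}
\end{equation}

For the second family we need only the terms of order $\eta^2$. We work on the torus $\R^3/(\Z^2\times2\pi\omega^{-1}\Z)$, with the frame (\ref{frame}) and the spin structure it defines. The volume is independent of $\eta$. On the Fourier mode $r(\cos\phi,\sin\phi)$ we have
\[
P_1+iP_2=r(e^{-i\theta}\cosh\eta+e^{i\theta}\sinh\eta).
\]
The substitution $\mathrm{diag}(e^{i\theta/2},e^{-i\theta/2})$ turns $D$ into $D_0+\eta V_1+\eta^2V_2+O(\eta^3)$, acting on antiperiodic functions of $\xi_3$, where
\[
D_0=\begin{pmatrix}P_3&r\\r&-P_3\end{pmatrix},\quad
V_1=\begin{pmatrix}0&re^{-2i\theta}\\re^{2i\theta}&0\end{pmatrix},\quad
V_2=\begin{pmatrix}-\omega&r/2\\r/2&-\omega\end{pmatrix}.
\]
Let $F(E)$ be $e^{-tE^2}$ or $Ee^{-tE^2}$, and write $F'(E)=\varphi(E^2)+E\psi(E^2)$. We denote divided differences by square brackets. By second order perturbation theory, the coefficient of $\eta^2$ in $\Tr F(D)$ is the sum over the modes of
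\begin{equation}\label{second}
\Tr\bigl(F'(D_0)V_2\bigr)+\tfrac12\sum_{i,j}|(V_1)_{ij}|^2\,F'[E_i,E_j],
\end{equation}
where the $E_i$ are the eigenvalues of $D_0$.

At momentum $P_3=k$, the first term contributes $r^2\psi(u)-2\omega\varphi(u)$, with $u=r^2+k^2$. The operator $V_1$ couples the momenta $k-\omega$ and $k+\omega$. Put $u_\pm=r^2+(k\pm\omega)^2$. This pair contributes $r^2$ times
\begin{multline*}
\frac14\sum_{E^2=u_-,\ \widehat E^2=u_+}\Bigl(1+\frac{k-\omega}{E}\Bigr)\Bigl(1-\frac{k+\omega}{\widehat E}\Bigr)F'[E,\widehat E]\\
=(u\psi)[u_-,u_+]-2\omega\,\varphi[u_-,u_+]+(\omega^2-k^2)\,\psi[u_-,u_+].
\end{multline*}
To check this identity it suffices, by Cauchy's formula, to take $F'(E)=(\lambda-E)^{-1}$. Both sides are then $((\lambda-\omega)^2-k^2)/((\lambda^2-u_-)(\lambda^2-u_+))$.

Each divided difference is the mean, over $0\le\alpha\le1$, of the derivative at
\[
u=r^2+\tilde k^2+4\alpha(1-\alpha)\omega^2,\qquad\tilde k=k+(2\alpha-1)\omega .
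\]
The summands are polynomials times Gaussians. By Poisson summation we may replace the sum over all momenta by an integral, with error $O(t^\infty)$. Per unit volume the Gaussian $e^{-t(r^2+\tilde k^2)}$ has mass $(4\pi t)^{-3/2}$, and the means of $r^2$, $r^4$ and $\tilde k^2$ are $1/t$, $2/t^2$ and $1/(2t)$. Put $Y=4\alpha(1-\alpha)\omega^2t$. Apart from the factor $(4\pi t)^{-3/2}$, the two terms of (\ref{second}) give
\[
\begin{array}{lll}
-2&\text{and}\quad\int_0^1(2+4Y)e^{-Y}d\alpha&\text{for }F=e^{-tE^2},\\[1mm]
4\omega&\text{and}\quad-4\omega\int_0^1(1+Y)e^{-Y}d\alpha\quad&\text{for }F=Ee^{-tE^2}.
\end{array}
\]
Now $\int_0^1Y^3d\alpha=\frac{16}{35}\omega^6t^3$ and $a^2=4\omega^2\eta^2+O(\eta^4)$. Taking the coefficients of $t^3$, we obtain
\begin{equation}\label{diracB}
630\beta_3=60a^2\omega^4+O(a^4),\qquad630\gamma_3=-48a^2\omega^5+O(a^4).
\end{equation}

\begin{thm}\label{diracformulas}
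On $G_\mu$ we have
\begin{gather*}
6\beta_1=-s,\qquad15\beta_2=3w-s^2,\qquad30\gamma_2=e_1Q+3se_3,\\
630\beta_3=-19s^3+96sw+3(5xQ+18y),\\
630\gamma_3=-12e_1xQ+21e_1s^3-108e_1sw+67e_3s^2-120e_3w .
\end{gather*}
The formulas for $\beta_1$ and $\beta_2$ hold on every locally homogeneous spin three-manifold.
\end{thm}

\begin{proof}
At $\mu=(1,1,1+z)$ we have, besides the values already listed,
\begin{gather*}
e_1xQ=-(81,189,135,39,4),\qquad e_1s^3=(81,189,162,60,8),\\
e_1sw=(27,63,51,17,2),\qquad e_3s^2=(9,21,16,4),\qquad e_3w=(3,7,5,1).
\end{gather*}
The formulas thus agree with (\ref{diracA}). As in Theorem \ref{formulas}, this proves those of degree less than $6$ and the last assertion. It leaves a constant multiple of $\delta$ undetermined in $\beta_3$, and a constant multiple of $e_1\delta$ in $\gamma_3$. By (\ref{valuesB}) and (\ref{diracB}), both constants are zero.
\end{proof}

We can now prove the analogue of Theorem \ref{main}.

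\begin{thm}\label{maindirac}
Closed connected locally homogeneous spin three-manifolds whose Dirac operators have the same eigenvalues, with multiplicities, have isometric universal covers.
\end{thm}

\begin{proof}
The invariants $\beta_1$ and $\beta_2$ determine $s$ and $w$, so we may again exclude flat and hyperbolic manifolds and assume that one cover is a group $G_\mu$. A product has an orientation-reversing isometry, so it has $\gamma_2=0$. A group with $Q=0$ and $s\ne0$ has $w\neq0$, and so $\gamma_2=se_3/10\ne0$. Hence the other cover is also a group $G_{\mu'}$.

The two groups have the same value of $f=e_1Q+3se_3$. If $s=0$ then $w\ne0$, and $f=-4we_1$ determines $e_1$, after which $w$ determines $e_3$. Suppose that $s\ne0$. If $x=x'$ then $\beta_3$ gives $y=y'$ and we are done, so suppose that $x\ne x'$. From
\[
e_1(f-Qe_1)=3sw=e_1'(f-Qe_1')
\]
we get $f=Q(e_1+e_1')$, and hence $3se_3=Qe_1'$ and $3se_3'=Qe_1$. If $Q=0$ this forces $w=s=0$, so $Q\ne0$. Equality of the invariants $\beta_3$ now reads
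\[
(x-x')(5Q-2Q^2/s^2)=0 .
\]
Therefore $Q=5s^2/2$, $w=-3s^2/8$, $e_3=5se_1'/6$ and $e_1e_1'=-9s/20$. With these values
\[
630\gamma_3=s^2\bigl(-30e_1^3+\tfrac{123}2se_1+\tfrac{280}3se_1'\bigr),
\]
and the formula for $\mu'$ is obtained by exchanging $e_1$ and $e_1'$. Subtracting and dividing by $e_1-e_1'$, we find
\[
30\,(e_1^2+e_1e_1'+e_1'^2)=-\tfrac{191}6s .
\]
The left side is positive, so $s<0$. Substituting $e_1e_1'=-9s/20$ gives $30(e_1-e_1')^2=26s/3<0$, a contradiction.
\end{proof}

\end{document}
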